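\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Stoch}{\ensuremath{\mathsf{Stoch}}}
\newcommand{\F}{\mathcal F}
\newcommand{\Reach}{\mathcal R}
\newcommand{\K}{\mathcal K}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\ind}[1]{\mathbf 1[#1]}
\newcommand{\QED}{\hspace*{\fill}$\square$}

\begin{document}

\title{Causal Identifiability, One Model at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A causal effect is called non-identifiable when some pair of models agree on all observations and disagree on the effect. This leaves open what can be inferred from the distribution that was actually observed. We settle that question for every \emph{noisy} model, meaning one whose observed mechanisms have full support. Such models account for almost every distribution compatible with a causal structure.

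Our tool is a form of diagram surgery which grafts a tree of random signs onto the latent wires. It yields coordinates for the interventional behaviour of a model, all of which can be varied independently. For arbitrary dags and interventions, we deduce that the graphical criterion for identifying the interventional state is necessary at every single noisy model, and we compute the exact dimension of what remains undetermined. For marginal effects we give an exact test, and show that generic and global identifiability coincide. Pointwise necessity extends to continuous variables.

We then show that the hypothesis cannot be removed. If only the observed state has full support, the problem is coNP-complete on three observed variables. For arbitrary states it is complete for the universal theory of the reals.
\end{abstract}

\section{Introduction}

Observation tells us how variables occur together, and intervention tells us how they respond to one another. When an experiment cannot be run, one hopes to predict its outcome from observed data and an assumed causal structure. Whether this is possible is the problem of \emph{causal identifiability}.

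Jacobs, Kissinger and Zanasi~\cite{JKZ} treat this problem by separating syntax from semantics. A causal structure is a string diagram, a model is a functor into stochastic matrices, and an intervention cuts a wire. Their main theorem~\cite[Theorem~8.1]{JKZ} gives a sufficient condition, for a cut at one variable, under which the interventional state can be computed from an observational state of full support. They ask for a full characterisation, covering several variables and arbitrary latent structure, and for continuous variables. The diagrammatic approach has since been developed in~\cite{LorenzTull,FriendKissinger}.

At the level of graphs, a characterisation is known. The criterion of Tian and Pearl~\cite{TianPearl} was extended to all interventions and proved complete by Shpitser and Pearl~\cite{ShpitserPearl} and by Huang and Valtorta~\cite{HuangValtorta}. Lee, Correa and Bareinboim~\cite{gID} allowed experimental data, and Kivva et al.~\cite{Kivva22} proved completeness in that setting under positivity. Recently Karvanen~\cite{Karvanen} showed that the counterexamples can be made faithful to the graph.

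In all of these results, `complete' means that when the criterion fails, \emph{there exist} two models with the same data and different effects. An investigator holds one particular distribution, and a counterexample built for another one says nothing about it. The distinction matters: in linear models, many effects that are not identifiable everywhere are identifiable almost everywhere~\cite{HalfTrek}. For unrestricted mechanisms, the causal hierarchy theorem~\cite{CHT} rules this out when no graph is assumed. We are not aware of a corresponding result for a given graph.

In this paper we study identifiability \emph{at a given model}. Call a model noisy if the stochastic matrices of its observed variables have no zero entries. We prove the following.
\begin{itemize}
\item For any dag, any set of cut variables and any collection of experiments, the interventional state is identified at a noisy model if and only if the graphical criterion holds. The interventional states compatible with the data form a set whose dimension we read off from the graph (Theorem~\ref{thm:main}).
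\item A marginal effect is identified at a noisy model if and only if an explicit polynomial is constant. If the criterion fails, the effect is unidentified for almost all data (Theorem~\ref{thm:marginal}).
\item Pointwise necessity for the interventional state holds on arbitrary measurable spaces, with an explicit bound (Theorem~\ref{thm:measurable}).
\end{itemize}
One would like an efficient criterion valid at \emph{every} state, with no hypothesis on noise. We show that none exists unless $\mathrm P=\mathrm{NP}$, even for states of full support, and we determine the complexity of the general problem (Theorem~\ref{thm:hard}).

The closest precedent for our method is Evans' theorem~\cite{Evans18} that the observational states of a dag have the same dimension as its nested Markov model~\cite{Nested}. He perturbs mechanisms by zero-sum functions and computes a tangent cone at the uniform distribution. We use perturbations of the same kind, tied together by parities along a spanning tree as in~\cite{ShpitserPearl}. What is new is an exact formula for their effect, at an arbitrary model and on all interventional states at once. Our coordinates extend those of~\cite{DrtonRichardson,EvansRichardson} to the part of a model that observation does not reveal.

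Section~\ref{sec:bn} gives preliminaries and Section~\ref{sec:tax} introduces a running example. Section~\ref{sec:graft} defines grafting, and Section~\ref{sec:coords} uses it to prove our main calculational result. We return to the example in Section~\ref{sec:return}, and treat the general case in Sections~\ref{sec:general} and~\ref{sec:measurable}. Section~\ref{sec:hard} contains the hardness results, and Section~\ref{sec:conclusion} concludes.

\section{Bayesian Networks and their Factors}\label{sec:bn}

Fix a dag $G$ whose vertices are divided into a set $V$ of $n$ observed variables and a set $L$ of latent ones. Each $v\in V$ has a fixed finite set $\Omega_v\supseteq\{0,1\}$ of values, and $\Omega_A:=\prod_{v\in A}\Omega_v$. As in~\cite{JKZ}, a \emph{model} $\F$ is a structure-preserving functor from the string diagrams of $G$ to \Stoch. Concretely, it assigns a finite set to each latent variable and a stochastic matrix $k_v$ to each vertex, with the parents of that vertex as inputs. The sizes of the latent sets are unrestricted.

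\begin{definition}
A model is \emph{$\eta$-noisy} if all entries of $k_v$ are at least $\eta$, for every $v\in V$. It is \emph{noisy} if it is $\eta$-noisy for some $\eta>0$.
\end{definition}

For $A\subseteq V$, the \emph{factor} $Q[A]$ of a model is the following function of $a\in\Omega_V$, where each dot stands for the values of the parents in $(a,\lambda)$:
\[
Q[A](a):=\sum_{\lambda}\ \prod_{u\in L}k_u(\lambda_u\mid\cdot)\prod_{v\in A}k_v(a_v\mid\cdot).
\]
This is the distribution of $A$ when all other observed variables are set by intervention. The observational state is $\omega=Q[V]$. Cutting at a set $X\subseteq V$ replaces the boxes of $X$ by uniform states, and gives the interventional state $Q[V\setminus X]/|\Omega_X|$. All factors of a noisy model are strictly positive.

We may assume that latent variables have no parents, by a standard reduction~\cite{Evans16}. Let $G'$ have an edge from a vertex $w$ to $v\in V$ whenever $G$ has a directed path from $w$ to $v$ with latent interior, and no other edges. Given a model of $G$, draw in advance the response of each latent box to each of its inputs, and let every $v$ recompute its latent parents. This gives a model of $G'$. Given a model of $G'$, let each latent variable of $G$ carry its own value together with copies of its parents. This gives a model of $G$. Both translations preserve all factors and $\eta$-noisiness. From now on $G=G'$.

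Write $\pa(A)$ for the set of observed parents of members of $A$, which may meet $A$. A \emph{head} of $A$ is an element of $H(A):=A\setminus\pa(A)$. Write $v\leftrightarrow w$ if $v$ and $w$ share a latent parent. A nonempty set is \emph{connected} if it is connected by the $\leftrightarrow$-edges between its members. The connected components of $A$ are its \emph{districts}. The factor $Q[A]$ depends only on the values of $A\cup\pa(A)$, and $Q[\emptyset]=1$. Directly from the definition,
\begin{align}
Q[A\cup B]&=Q[A]\,Q[B] &&\text{if $A,B$ are disjoint with no $\leftrightarrow$ between them,}\label{eq:prod}\\
\textstyle\sum_{a_h}Q[A]&=Q[A\setminus h] &&\text{if } h\in H(A).\label{eq:sum}
\end{align}

\begin{definition}
A set is \emph{reachable} from $A$ if it is obtained from $A$ by zero or more moves, each of which deletes a head or passes to a district. We write $\Reach(A)$ for the family of connected sets reachable from $A$.
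\end{definition}

The members of $\Reach(V)$ are the intrinsic sets of~\cite{Nested}. Intersecting a sequence of moves with a district shows that $\Reach(A)$ is the union of the $\Reach(D)$ over the districts $D$ of $A$. We recall the factorisation of Tian and Pearl~\cite{TianPearl}, on which comb disintegration is modelled.

\begin{proposition}\label{prop:tian}
Let $B$ be reachable from $A$. In every model where $Q[A]$ is strictly positive, so is $Q[B]$, and it is given by a fixed rational function of $Q[A]$ whose denominators do not vanish.
\end{proposition}

\begin{proof}
Deleting a head is \eqref{eq:sum}. To pass to a district $D$, list $A$ in a topological order $v_1,v_2,\ldots$ and put $A_j=\{v_1,\ldots,v_j\}$. Each $Q[A_j]$ is obtained from $Q[A]$ by \eqref{eq:sum}. If $v_j\in D$, then \eqref{eq:prod} gives $Q[A_j]/Q[A_{j-1}]=Q[D\cap A_j]/Q[D\cap A_{j-1}]$. The product of these ratios over all $v_j\in D$ is $Q[D]$. \QED
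\end{proof}

Finally, fix a family $\mathcal A$ of subsets of $V$. The \emph{data} of a model are its factors $Q[A]$ for $A\in\mathcal A$. Purely observational data correspond to $\mathcal A=\{V\}$.

\begin{definition}
A quantity is \emph{identified at} $\F$ if it takes the same value in all models, noisy or not, that have the same data as $\F$.
\end{definition}

Since this depends only on the data of $\F$, we also speak of being identified at a state $\omega$.

\section{Towards Pointwise Identifiability: the Tobacco Tax Scenario}\label{sec:tax}

Suppose that a tax regime $Z$ influences smoking $X$, which influences cancer $Y$. Suppose also that a latent variable $U$ influences both $X$ and $Y$:
\begin{equation}\label{eq:iv}
Z\to X\to Y,\qquad X\leftarrow U\to Y.
\end{equation}
This is the instrumental variable structure~\cite{BalkePearl}. As $X$ is confounded with its child, the criteria of~\cite{JKZ,TianPearl} do not apply. Must a scientist who has measured $\omega$ give up?

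Moving the randomness of the box $Y$ into $U$, we can describe any model by three things. These are the law of $Z$, the law $\mu$ of a random response function $f\colon\Omega_X\to\Omega_Y$, and a random rule for choosing $x$ given $z$ and $f$. The outcome is $y=f(x)$. The effect of setting $X$ to $x$ is the law of $f(x)$, and clearly
\begin{equation}\label{eq:ivbound}
\omega(x,y\mid z)\le\mu(f(x)=y).
\end{equation}

Let $X$ and $Y$ be binary, and let $Z$ be uniform on four regimes $z=(x',y')\in\{0,1\}^2$. Take $f$ uniform among the four functions. In regime $(x',y')$, a person chooses $x'$ if $f(x')=y'$, and tosses a fair coin otherwise. The resulting state $\omega_0$ has full support:
\[
\omega_0(x,y\mid x',y')=\begin{cases}1/2 & x=x',\ y=y',\\ 1/4 & x=x',\ y\neq y',\\ 1/8 & x\neq x'.\end{cases}
\]
By \eqref{eq:ivbound}, every model of $\omega_0$ has $\mu(f(x)=y)\ge 1/2$ for all $x$ and $y$. These must all be equalities, so the effect \emph{is} identified at $\omega_0$. (In other words, Pearl's instrumental inequalities~\cite{Pearl95} are tight.)

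So failure of the graphical criterion does not imply non-identifiability at a given state, even one of full support. To see how exceptional $\omega_0$ is, we need a way of changing a given model without changing its data.

\section{Perturbations as Diagram Surgery}\label{sec:graft}

Cutting removes a wire from a diagram. Our operation adds wires, but only alongside latent wires that are already present, so it produces another model of the same dag.

Let $C$ be connected, and choose a spanning tree of its $\leftrightarrow$-edges. For each edge $\ell$ of the tree, choose a latent parent of both of its ends, and enlarge that latent variable by a new independent fair sign $s_\ell\in\{\pm1\}$. For $v\in C$, let $S_v$ be the product of the signs on the tree edges at $v$. This product is available to the box $v$. For $T\subseteq C$ we have
\begin{equation}\label{eq:signs}
\mathbb E\prod_{v\in T}S_v=\begin{cases}1& T=\emptyset\text{ or }T=C,\\ 0&\text{otherwise,}\end{cases}
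\end{equation}
since in the second case some tree edge has exactly one end in $T$.

\begin{lemma}[Grafting]\label{lem:graft}
Let $\F$ be a model and $C$ a connected set. For $v\in C$, let $\delta_v(a_v,a_{\pa(v)})$ be a real function with $\sum_{a_v}\delta_v=0$ and $|\delta_v|\le k_v$. Replacing $k_v$ by $k_v+S_v\delta_v$ for all $v\in C$ gives a model whose factors are
\[
Q'[A]=Q[A]+\ind{C\subseteq A}\;Q[A\setminus C]\prod_{v\in C}\delta_v .
\]
\end{lemma}

\begin{proof}
The hypotheses make the new matrices stochastic. Expand the product in the definition of $Q'[A]$. The term that takes $S_v\delta_v$ exactly at the vertices of $T\subseteq A\cap C$ contributes $Q[A\setminus T]\cdot\prod_{v\in T}\delta_v\cdot\mathbb E\prod_{v\in T}S_v$. Now apply \eqref{eq:signs}. \QED
\end{proof}

Thus a graft becomes invisible as soon as any vertex of $C$ is cut.

\section{The Coordinates of a Causal Model}\label{sec:coords}

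For a connected set $C$, let $I_C$ be the set of $i\in\Omega_{C\cup\pa(C)}$ with $i_h\ne0$ for all heads $h$ of $C$. Its size is
\[
d(C):=\prod_{h\in H(C)}(|\Omega_h|-1)\prod_{w\in\pa(C)}|\Omega_w| .
\]
Let $\theta_C$ be the restriction of $Q[C]$ to $I_C$. The \emph{coordinates} of a model are $\theta(\F):=(\theta_C)_C\in\mathbb R^d$, where $C$ ranges over all connected sets and $d:=\sum_C d(C)$.

\begin{lemma}\label{lem:poly}
For each $A\subseteq V$ there is a polynomial map $q_A$, involving only the $\theta_C$ with $C\in\Reach(A)$, such that $Q[A]=q_A(\theta(\F))$ in every model $\F$.
\end{lemma}

\begin{proof}
We use induction on $|A|$. If $A$ is empty or disconnected, use \eqref{eq:prod}. If $A$ is connected, we use a second induction on the number of heads $h$ with $a_h=0$. If there are none, $Q[A](a)$ is a coordinate. Otherwise pick one, and write \eqref{eq:sum} as
\[
Q[A](a)=Q[A\setminus h](a)-\sum_{b\neq0}Q[A](a[h\mapsto b]).
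\]
Each term on the right is covered by one of the two induction hypotheses. \QED
\end{proof}

So the coordinates determine every interventional state. Our main calculational result says that near a noisy model they are subject to no constraint at all.

\begin{theorem}\label{thm:open}
Let $\F$ be $\eta$-noisy, and put $r:=2^{-d}(\eta/2d)^n$. Every $\theta'\in\mathbb R^d$ with $\|\theta'-\theta(\F)\|_\infty\le r$ equals $\theta(\F')$ for some $\eta/2$-noisy model $\F'$.
\end{theorem}

\begin{proof}
We first show how to move one coordinate. Fix $C$, $i\in I_C$ and $t\in[-1,1]$. For $v\in C$ choose a value $i'_v\neq i_v$, taking $i'_v=0$ if $v$ is a head. Choose numbers $\tau_v=\pm|t|^{1/|C|}$ with product $t$, and put
\[
\delta_v:=\tau_v\,\big(\ind{a_v=i_v}-\ind{a_v=i'_v}\big)\,\ind{a_{\pa(v)}=i_{\pa(v)}} .
\]
Then $\sum_{a_v}\delta_v=0$ and $|\delta_v|\le|t|^{1/n}$. The last indicators together force $a_w=i_w$ for all $w\in\pa(C)$, which includes every non-head of $C$. Hence
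\[
\prod_{v\in C}\delta_v=t\;\ind{a_{\pa(C)}=i_{\pa(C)}}\prod_{h\in H(C)}\big(\ind{a_h=i_h}-\ind{a_h=0}\big).
\]
On $I_C$ this is $t$ times the indicator of $i$. By Lemma~\ref{lem:graft}, grafting these $\delta_v$ has the following effects.
\begin{enumerate}
\item It adds $t$ to $\theta_C(i)$ and fixes the rest of $\theta_C$.
\item It fixes $\theta_B$ whenever $B\not\supseteq C$.
\item It changes each coordinate by at most $|t|$, since factors take values in $[0,1]$.
\end{enumerate}

Now list the $d$ pairs $(C,i)$ in order of non-decreasing $|C|$. For each in turn, graft with the $t$ that gives that coordinate its value in $\theta'$. By the first two properties, no graft disturbs a coordinate that was set earlier. By the third, each graft at most doubles the distance to $\theta'$. So every step has $|t|\le2^dr$, and changes the entries of the observed boxes by at most $\eta/2d$. These entries therefore stay at least $\eta/2$ throughout, which also shows that each graft is permitted. \QED
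\end{proof}

We can now say which coordinates are visible in the data. Put
\[
\K:=\bigcup_{A\in\mathcal A}\Reach(A),\qquad\theta_\K:=(\theta_C)_{C\in\K}.
\]

\begin{lemma}\label{lem:fibre}
Suppose the data of $\F$ are strictly positive. A model $\F'$ has the same data as $\F$ if and only if $\theta_\K(\F')=\theta_\K(\F)$.
\end{lemma}

\begin{proof}
`If' is Lemma~\ref{lem:poly}, and `only if' is Proposition~\ref{prop:tian}. \QED
\end{proof}

For $\mathcal A=\{V\}$, Theorem~\ref{thm:open} and Lemma~\ref{lem:fibre} show that the observational states have dimension $\sum_{C\in\Reach(V)}d(C)$. This recovers the dimension found by Evans~\cite{Evans18}. Our interest is in the remaining coordinates.

\section{Returning to the Tobacco Tax Scenario}\label{sec:return}

The dag \eqref{eq:iv} has four connected sets, namely $\{Z\}$, $\{X\}$, $\{X,Y\}$ and $\{Y\}$. With the sizes of Section~\ref{sec:tax}, they carry $3$, $4$, $8$ and $2$ coordinates. The first three are reachable from $V$, and account for the $15$ degrees of freedom of $\omega$. The last is not, and its coordinates are the probabilities of cancer when smoking is forbidden or enforced. By Theorem~\ref{thm:open}, at a noisy model both can be moved independently while $\omega$ stays fixed. So $\omega_0$ has no noisy model.

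In this example we can say where such exceptional states lie. The possible conditionals $\omega(x,y\mid z)$ form a polytope. It is the linear image of the simplex of laws $\nu$ on pairs of functions $\Omega_Z\to\Omega_X$ and $\Omega_X\to\Omega_Y$.

\begin{proposition}\label{prop:interior}
For the dag \eqref{eq:iv}, every full-support state whose conditional lies in the relative interior of this polytope has a noisy model.
\end{proposition}

\begin{proof}
Such a conditional is the image of a strictly positive law $\nu$. Let $N_\varepsilon$ be the linear map on laws that resamples each value of both functions uniformly, independently with probability $\varepsilon$. It preserves total mass and tends to the identity as $\varepsilon\to0$. So for small $\varepsilon>0$ we have $\nu=N_\varepsilon\nu'$ for some law $\nu'$. Give $U$ the law $\nu'$, and let the boxes $X$ and $Y$ do the resampling. \QED
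\end{proof}

The uniform state has a noisy model, so it is interior by Theorem~\ref{thm:open}. Mixing $\omega_0$ with any positive amount of it therefore gives an interior state. The scientist's single possible effect then opens up into a two-dimensional set.

\section{The General Case for Arbitrary Interventions}\label{sec:general}

The same reasoning applies to any dag, any data and any set of cut variables.

\begin{theorem}\label{thm:main}
Let $\F$ be any noisy model, let $X\subseteq V$, and put $B:=V\setminus X$. The interventional states of the models with the same data as $\F$ form a set of dimension exactly
\[
e:=\sum_{C\in\Reach(B)\setminus\K}d(C).
\]
That is, this set contains a diffeomorphic copy of an open ball in $\mathbb R^e$, and is contained in a polynomial image of $\mathbb R^e$. In particular, the interventional state is identified at $\F$ if and only if every district of $B$ belongs to $\K$.
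\end{theorem}

\begin{proof}
Let $\xi\in\mathbb R^e$ collect the coordinates $\theta_C$ with $C\in\Reach(B)\setminus\K$. By Lemmas~\ref{lem:poly} and~\ref{lem:fibre}, every model with the same data as $\F$ has $Q[B]=q_B(\theta_\K(\F),\xi)$, where $\xi$ is taken from that model. This gives the polynomial image.

By Theorem~\ref{thm:open}, every $\xi$ in a ball around $\xi(\F)$ is attained by a noisy model whose other coordinates are those of $\F$. These models have the same data as $\F$. By Proposition~\ref{prop:tian}, $\xi$ is recovered from their factor $Q[B]$ by a rational map without poles. So $q_B(\theta_\K(\F),-)$ has a smooth left inverse on this ball, and is a diffeomorphism onto its image.

Finally, $\K$ contains every connected set reachable from one of its members. Hence $e=0$ exactly when $\K$ contains the districts of $B$. \QED
\end{proof}

For the situation considered in~\cite{JKZ}, this reads as follows.

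\begin{corollary}\label{cor:single}
Take observational data and a single variable $X$. If no child of $X$ lies in the district of $V$ containing $X$, then the interventional state is identified at every state of full support. Otherwise it is identified at no noisy model.
\end{corollary}

\begin{proof}
Let $D$ be that district. In the first case $X$ is a head of $D$. The districts of $V\setminus X$ are the other districts of $V$ and the districts of $D\setminus X$, and all of them are reachable from $V$. Apply Proposition~\ref{prop:tian} and \eqref{eq:prod}.

In the second case, let $C$ be the district of $V\setminus X$ containing such a child. As $D$ is connected, so is $C\cup\{X\}$, and $X\in\pa(C)$. No move can therefore remove $X$ while keeping all of $C$. So $C\notin\Reach(V)$, and Theorem~\ref{thm:main} applies. \QED
\end{proof}

The first half is the condition of~\cite{TianPearl}, which covers more dags than the 2-comb factorisation of~\cite{JKZ}. For example, take $X\to M\to W\to N$ with $X\to N$ and $X\leftrightarrow W$. The channel inside the comb would have to contain $M$ and $N$, and hence $W$, which shares a latent input with $X$.

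We turn to the effect of $X$ on a set $Y\subseteq B$. Let $Y^*$ be the set of vertices with a directed path to $Y$ inside $B$, including $Y$ itself. The vertices of $B\setminus Y^*$ can be deleted one by one as heads. So the effect is
\[
\sum_{a_{B\setminus Y}}Q[B]=\sum_{a_{Y^*\setminus Y}}Q[Y^*]=:p(\theta_\K,\xi),
\]
where $\xi$ now collects all coordinates outside $\K$, and $p$ is the polynomial map supplied by Lemma~\ref{lem:poly}. Here the answer can vary between noisy models. For instance, a confounded effect on a mediator is harmless if the outcome happens to ignore that mediator.

\begin{theorem}\label{thm:marginal}
\begin{enumerate}
\item The effect of $X$ on $Y$ is identified at a noisy model $\F$ if and only if the polynomial map $\xi\mapsto p(\theta_\K(\F),\xi)$ is constant.
\item If every district of $Y^*$ belongs to $\K$, the effect is identified at every model with strictly positive data.
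\item Otherwise, the values $\theta_\K(\F)$ of the models at which it is identified form a Lebesgue-null set. The values $\theta_\K(\F)$ of all models form a set with nonempty interior.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If the map is constant, the effect is identified by Lemma~\ref{lem:fibre}. Conversely, if the effect is identified, then by Theorem~\ref{thm:open} the map is constant on a ball, and hence everywhere.

(2) In this case $p$ does not involve $\xi$.

(3) Let $C\notin\K$ be a district of $Y^*$. We first show that $p$ depends on $\xi$. For each $w\in Y^*\setminus Y$ choose a child $c(w)\in Y^*$. Write $\bar a_v:=\ind{a_v\ne0}$, and for $v\in Y^*$ put
\[
r_v:=\bar a_v+\sum_{w:\,c(w)=v}\bar a_w \pmod 2 .
\]
Then $\sum_{v\in Y^*}r_v\equiv\sum_{y\in Y}\bar a_y$, because every vertex outside $Y$ is counted twice. Fix a value of $X$, and define
\[
\Delta:=\prod_{v\in C}(-1)^{r_v}\ind{a_v\in\{0,1\}},\qquad
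W(\F):=\sum_{a_{Y^*}}(-1)^{\sum_{y\in Y}\bar a_y}\;\Delta\; Q[Y^*\setminus C].
\]
Consider a model in which each $v\in Y^*$ outputs the element of $\{0,1\}$ that makes $r_v=0$. The sum defining $W$ then has $2^{|C|}$ nonzero terms, each equal to $1$. So $W(\F)\neq0$ for some nearby noisy model $\F$.

For small $t\ne0$, Theorem~\ref{thm:open} gives a model $\F'$ whose coordinates are those of $\F$, except that $t\Delta$ is added to $\theta_C$. By Lemma~\ref{lem:poly}, the factors $Q[Y^*\setminus C]$ and $Q[C\setminus h]$, for heads $h$ of $C$, are unchanged. Thus $Q'[C]-Q[C]$ sums to zero over each head. So does $t\Delta$, and the two functions agree on $I_C$, so they agree everywhere. Since $Q[Y^*]=Q[C]\,Q[Y^*\setminus C]$, the expected value of $(-1)^{\sum_{y\in Y}\bar a_y}$ under the intervention changes by $tW(\F)\neq0$, although $\theta_\K$ is unchanged.

Hence some non-constant monomial in $\xi$ occurs in $p$ with a coefficient $\pi(\theta_\K)$ that is a nonzero polynomial. Let $\mathcal M$ and $\mathcal N$ be the sets of values of $\theta_\K$ over all models and over noisy models. By (1), the set in question lies in $\{\pi=0\}\cup(\mathcal M\setminus\mathcal N)$. The set $\mathcal N$ is nonempty and open by Theorem~\ref{thm:open}. It is dense in $\mathcal M$, since boxes can be mixed with a little uniform noise.

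It remains to show that $\mathcal M\setminus\mathcal N$ is null. The coordinates are affine in the law of each latent variable. So, as in~\cite{RGW}, Carath\'eodory's theorem reduces each latent variable in turn to $d+1$ values, preserving $\theta$ and noisiness. Thus $\mathcal N$ is a polynomial image of a semialgebraic set, and so is semialgebraic. Therefore $\overline{\mathcal N}\setminus\mathcal N$ has smaller dimension than $\mathcal N$~\cite[\S2.8]{BCR}. \QED
\end{proof}

In particular, an effect that is identified on a set of data of positive measure is identified at all strictly positive data. The completeness theorems of~\cite{ShpitserPearl,HuangValtorta,Kivva22} follow, for any prescribed sets $\Omega_v$. For a fixed dag, the test in (1) takes time polynomial in the size of the data, since $p$ has bounded degree in polynomially many variables.

\section{Beyond Stochastic Matrices}\label{sec:measurable}

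Coordinates require finite sets, but grafting does not. In this section, variables take values in arbitrary measurable spaces, the $k_v$ are Markov kernels, and latent variables still have no parents. It is enough that each observed variable has one bit which its inputs cannot predict.

\begin{theorem}\label{thm:measurable}
Let $\F$ be a model in which each $v\in V$ has a measurable set $E_v$ with $\eta\le k_v(E_v\mid\cdot)\le1-\eta$ for all inputs, where $\eta>0$. Suppose some district $C$ of $V\setminus X$ is not in $\Reach(V)$. Then for each real $t$ with $|t|\le(\eta/2^{n+1})^n$ there is a model $\F'$ such that:
\begin{enumerate}
\item $\F'$ and $\F$ have the same observational distribution;
\item whatever value $X$ is set to, the event $\{a_v\in E_v\text{ for all }v\in C\}$ has probability exactly $t$ greater in $\F'$ than in $\F$.
\end{enumerate}
The observed kernels of $\F'$ have densities in $[\frac12,\frac32]$ with respect to those of $\F$.
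\end{theorem}

\begin{proof}
Let $D$ be minimal among the sets that contain $C$ and are reachable from $V$. By minimality, $D$ is connected and each $w\in D\setminus C$ has a child $c(w)\in D$. (This is a hedge in the sense of~\cite{ShpitserPearl}.) By hypothesis $D\neq C$. As $C$ is a district of $V\setminus X$, it follows that $D$ meets $X$. We will graft on $C$, and cancel the observable effect by grafting on $D$.

Put $\beta_v:=\ind{a_v\in E_v}$. For $b\in\{0,1\}$, let $p_v^b$ be the probability that $\beta_v=b$ given the inputs of $v$, and define
\[
\varphi^b_v:=\frac{\ind{\beta_v=b}}{p^b_v}-\frac{\ind{\beta_v\neq b}}{p^{1-b}_v},\qquad
\Phi:=\prod_{v\in C}\varphi^1_v .
\]
Each $\varphi_v^b$ has mean zero under $k_v$ and is bounded by $1/\eta$.

The first graft is on $C$, with functions $\psi_v:=\varphi^1_v$. There is one further graft on $D$ for each $b\in\{0,1\}^{D\setminus C}$, with functions
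\[
\psi^b_v:=\prod_{w\in D\setminus C:\ c(w)=v}\ind{\beta_w=b_w}\;\cdot\;
\begin{cases}\varphi^1_v& v\in C,\\ p_v^{b_v}\varphi_v^{b_v}& v\in D\setminus C.\end{cases}
\]
These depend only on $a_v$ and the inputs of $v$, have mean zero under $k_v$, and are bounded by $1/\eta$. Since $p_w^{b_w}\varphi_w^{b_w}=1$ when $\beta_w=b_w$, we have
\[
\sum_b\prod_{v\in D}\psi^b_v=\sum_b\Phi\cdot\ind{\beta_{D\setminus C}=b}=\Phi .
\]

Rescale the functions of the first graft by constants $\pm|t|^{1/|C|}$ with product $t$. Rescale those of each other graft by constants $\pm|t|^{1/|D|}$ with product $-t$. Give every graft $g$ its own independent tree of signs. Then multiply $k_v$ by the density $1+\sum_gS^g_v\psi^g_v$, where the sum is over the grafts containing $v$. There are at most $2^n$ grafts, and each rescaled function is bounded by $2^{-n-1}$. So this density lies in $[\frac12,\frac32]$, and it has mean $1$.

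Set the variables outside $A$ by intervention. Expand the product of the densities over $v\in A$, and average over the signs. By \eqref{eq:signs}, a term survives only if each graft is used at all of its vertices or at none. Each vertex uses at most one graft, and every graft contains $C$, so at most one graft is used. Hence the joint law of $A$ and the original latent variables under $\F'$ has density
\[
1+\ind{C\subseteq A}\,t\Phi-\ind{D\subseteq A}\,t\Phi
\]
with respect to their law under $\F$. For $A=V$ this is $1$, which proves (1). For $A=V\setminus X$ it is $1+t\Phi$, so the probability in (2) changes by $t\,\mathbb E\prod_{v\in C}(\beta_v/p^1_v)$. Integrating in reverse topological order shows that this expectation is $1$. \QED
\end{proof}

The hypothesis holds, for example, whenever each observed variable is a real function of its parents plus independent noise with a density. Take $E_v=\bigcup_{j\in\mathbb Z}[2j\varepsilon,(2j+1)\varepsilon)$. By continuity of translation in $L^1$, its probability tends to $1/2$ as $\varepsilon\to0$, uniformly in the inputs.

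\section{The Limits of a Pointwise Criterion}\label{sec:hard}

We return to finite sets and observational data, and drop the assumption of noise. The state $\omega_0$ shows that the graphical criterion is then no longer exact. We now show that no efficient criterion can replace it. In the problems below, the dag is fixed, while the sets $\Omega_v$ and a rational table for $\omega$ are the input. All of our hard instances have a model.

\begin{theorem}\label{thm:hard}
\begin{enumerate}
\item For the dag \eqref{eq:iv}, it is coNP-complete to decide whether the cut at $X$ is identified at a given state of full support, even for binary $Y$.
\item There is a dag with four observed variables, and a cut satisfying the factorisation hypothesis of \cite[Theorem~8.1]{JKZ}, for which it is coNP-hard to decide identifiability at a given $\omega$. It is also coNP-hard to decide identifiability at all states with the same support as $\omega$.
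\item For every dag, deciding whether a given interventional probability is identified at $\omega$ lies in $\forall\mathbb R$. For some dag it is $\forall\mathbb R$-complete.
\end{enumerate}
\end{theorem}

Here $\forall\mathbb R$ is the class of problems whose complements reduce to the existential theory of the reals. Part (1) complements the exponential lower bounds on the size of analytic instrumental bounds in~\cite{IVLimits}. Part (2) is in the spirit of Pitowsky's hardness results for correlation polytopes~\cite{Pitowsky}. It bears on the open problem of necessary positivity conditions~\cite{Hwang,ChenMooij}: an exact condition on the support cannot be checked in polynomial time unless $\mathrm P=\mathrm{NP}$.

\begin{proof}[of 1]
For membership, note that the laws $\nu$ of Section~\ref{sec:return} that produce $\omega$ form a polytope, cut out by $|\Omega_V|$ equations with coefficients in $\{0,1\}$. If the effect is not constant on it, then it differs at two vertices. Each vertex has at most $|\Omega_V|$ nonzero entries, of polynomial length. These two vertices certify non-identifiability.

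For hardness, take a nonempty 3-CNF formula with three distinct variables in each clause. Let $\Omega_X$ consist of its variables and three new points $g,h,t$. Let $\mu_0$ be uniform on the functions $f\colon\Omega_X\to\{0,1\}$ with $(f(g),f(h),f(t))\ne(0,0,1)$. A \emph{pattern} $\sigma$ is a partial function from $\Omega_X$ to $\{0,1\}$, and $[\sigma]$ is the set of its total extensions. Let $Z$ be uniform on the following patterns:
\begin{itemize}
\item[(a)] all one-point patterns $x\mapsto y$ with $x\neq t$;
\item[(b)] for each clause $c$, the four-point pattern $\sigma_c$ that falsifies $c$ and sends $t$ to $1$;
\item[(c)] for each clause $c$, all patterns on $\{g,h\}\cup\mathrm{dom}\,\sigma_c$ with $(\sigma(g),\sigma(h))\neq(0,0)$.
\end{itemize}
Given $\sigma$ and $f$, choose $x$ uniformly from $\Omega_X$ if $f\in[\sigma]$. Otherwise choose it uniformly among the points where $f$ contradicts $\sigma$. This defines $\omega$. Each entry depends on at most seven values of $f$, so $\omega$ is computable in polynomial time.

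Call $(x,y)$ a \emph{witness} for $\sigma$ if $\sigma(x)=1-y$. Every witness has positive probability given $\sigma$, since $\mu_0(f(x)=y)>0$. If $(x,y)$ is not a witness, then $\sigma\cup\{x\mapsto y\}$ is a pattern that does not force the excluded triple $(0,0,1)$. So $(x,y)$ again has positive probability, and $\omega$ has full support.

A witness is observed with probability $1-\mu_0[\sigma]$, and in any model it can only be observed when $f\notin[\sigma]$. So the law $\mu$ of $f$ in any model of $\omega$ satisfies
\begin{equation}\label{eq:pattern}
\mu[\sigma]\le\mu_0[\sigma]\qquad\text{for all }\sigma\in\Omega_Z .
\end{equation}
The patterns (a) come in complementary pairs, so equality holds for them. For a fixed clause, the patterns (c) with $g\mapsto1$ partition $\{f(g)=1\}$, and likewise for $h$. So equality holds for the patterns (c) too. Now $\mu_0$ gives no mass to $[\sigma_c]\cap\{f(g)=f(h)=0\}$, and the rest of $[\sigma_c]$ is a disjoint union of sets of type (c). By \eqref{eq:pattern}, $\mu$ gives this intersection no mass either.

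Suppose the formula is unsatisfiable. Then every $f$ with $f(t)=1$ lies in some $[\sigma_c]$, so $\mu$ gives no mass to the excluded triple. Hence $\mu(f(t)=1)$ is a sum of masses of type (c), and equals $\mu_0(f(t)=1)$. The law of $f(x)$ is thus determined for every $x$, and the cut is identified.

Suppose instead that the formula has a satisfying assignment. Extend it to $f_0$ and $f_1$ by $f_j(g)=f_j(h)=0$ and $f_j(t)=j$. For every $\sigma$, the function $f_0$ chooses some point $x_\sigma\neq t$ with probability at least $1/|\Omega_X|$. This is clear in case (a). In case (b) take the variable of a true literal, and in case (c) take $g$ or $h$. Put $\varepsilon:=\mu_0(f_0)/|\Omega_X|$. In the joint law of $(f,x)$ given $\sigma$, move mass $\varepsilon$ from $(f_0,x_\sigma)$ to $(f_1,x_\sigma)$. The new law of $f$ is the same for all $\sigma$, so this is a model. It has the same state $\omega$, because $f_0(x_\sigma)=f_1(x_\sigma)$. But the probability that $f(t)=1$ has grown by $\varepsilon$. \QED
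\end{proof}

\begin{proof}[of 2]
Take the dag with $S\to T$, $S\to M$, $T\to N$ and a latent parent $U$ of $M$ and $N$, and cut at $T$. The boxes $U,M,N$ form one channel with observed inputs and outputs, as~\cite{JKZ} requires.

Given a 3-CNF formula, let $O$ be its set of occurrences of literals. Let $\Sigma_1\subseteq\{0,1\}^O$ contain the assignments that make some occurrence in each clause true. Let $\Sigma_2$ contain those induced by an assignment to the variables. The formula is satisfiable exactly when $\Sigma_1\cap\Sigma_2\neq\emptyset$.

Let $\Omega_S=\Omega_T=O^3\cup\{*\}$, with $(S,T)$ uniform on all pairs except $(*,*)$. Let $U=(w,\alpha,\beta)$, where $(\alpha,\beta)$ is $(0,0)$, $(1,0)$ or $(0,1)$ with equal probability, and $w$ is then uniform on $\{0,1\}^O$, $\Sigma_1$ or $\Sigma_2$ respectively. On a triple of occurrences, $M$ and $N$ output the three values of $w$. On $*$, they output $(\alpha,\alpha,\alpha)$ and $(\beta,\beta,\beta)$ respectively. Each of the three laws of $w$ is a product over explicit blocks, so $\omega$ is computable in polynomial time.

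Consider any model whose state has the same support as $\omega$, and move the randomness of $M$ and $N$ into $U$. As $U$ is independent of $(S,T)$, the zeros of $\omega$ force the following almost surely. The answers of $M$ and $N$ to all triples are read from a single $w\in\{0,1\}^O$. Their answers to $*$ encode bits $\alpha$ and $\beta$. Moreover $\alpha=1$ implies $w\in\Sigma_1$, and $\beta=1$ implies $w\in\Sigma_2$, since both sets are defined by conditions on at most three coordinates.

If the formula is unsatisfiable, then $\alpha\beta=0$. The law of $(\alpha,\beta)$ is then determined by its marginals, which are observed. All other pairs of inputs are observed directly, so the cut is identified.

If $w\in\Sigma_1\cap\Sigma_2$, move a small mass in the original model from $(w,1,0)$ to $(w,1,1)$, and the same mass from $(w,0,1)$ to $(w,0,0)$. This preserves the laws of $(w,\alpha)$ and $(w,\beta)$, and hence $\omega$. It changes the law of $(M,N)$ on the input $(*,*)$. \QED
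\end{proof}

\begin{proof}[of 3]
By Carath\'eodory's theorem, $|\Omega_V|+2$ values per latent variable suffice to reproduce $\omega$ and one further probability. So for a fixed dag, non-identifiability is expressed by an existential sentence of polynomial size.

For hardness, recall that solvability of polynomial equations over $\mathbb R$ is $\exists\mathbb R$-complete~\cite{Matousek}. By naming intermediate results, we may assume that the equations have the forms $x_i=1$, $x_i+x_j=x_l$ and $x_ix_j=x_l$. Take variables $\alpha_i,\gamma_i$, with an extra index $0$, and put $f_0:=\alpha_0\gamma_0$. Let $f_1,\ldots,f_m$ list the forms $\alpha_i\gamma_0-\alpha_0\gamma_i$ for all $i\ge1$, together with one form for each equation, respectively
\[
\alpha_i\gamma_0-\alpha_0\gamma_0,\qquad
\alpha_i\gamma_0+\alpha_j\gamma_0-\alpha_l\gamma_0,\qquad
\alpha_i\gamma_j-\alpha_l\gamma_0 .
\]
The system is solvable exactly when $f_0\neq0=f_1=\dots=f_m$ for some $\alpha,\gamma$ with entries in $[-1,1]$. The correspondence is $x_i=\alpha_i/\alpha_0=\gamma_i/\gamma_0$. After division by its number of terms, each $f_k$ is the average of six terms $\pm\alpha_i\gamma_j$, which we index by $\rho\in\{1,\ldots,6\}$.

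The dag has latent variables $U_1,U_2,U_3$. Each $U_j$ has an observed child $M_j$, and all three are parents of two further observed variables $N_1,N_2$. Each of these five variables also has its own observed parent, called its \emph{setting}. The settings form a complete dag, so they can have any joint law.

We define a model $\F_{\alpha,\gamma}$, hiding each number in two shares as in zero-knowledge protocols~\cite{BGKW}. The variable $U_1$ holds independent pairs of fair signs $(s_{i,1},s_{i,2})$ with correlations $\alpha_i$. Likewise $U_2$ holds pairs $(s'_{j,1},s'_{j,2})$ with correlations $\gamma_j$, and $U_3$ is a uniform $\rho$. Each setting has an idle value, on which the output is constant. Otherwise:
\begin{itemize}
\item $M_1$ answers $(i,e)$ with $s_{i,e}$, $M_2$ answers $(j,e)$ with $s'_{j,e}$, and $M_3$ outputs $\rho$;
\item if the $\rho$-th term of $f_k$ is $\pm\alpha_i\gamma_j$, then $N_1$ answers $k$ with $\pm s_{i,1}s'_{j,1}$, and $N_2$ answers $k$ with $s_{i,2}s'_{j,2}$.
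\end{itemize}
The settings are uniform over tuples of two kinds. In the first kind, for some $e\in\{1,2\}$, the variables $M_1,M_2,N_e$ receive any $(i,e)$, $(j,e)$ and $k\ge0$, while $M_3$ is active and the other $N$ is idle. In the second kind, $N_1$ and $N_2$ receive the same $k\geq1$ and the rest are idle. Let $\omega$ be the state of $\F_{0,0}$, which is computable in polynomial time. The target is the probability that $N_1=N_2$ when both of their settings are set to $0$.

Suppose $f_0\neq0=f_1=\dots=f_m$ at $(\alpha,\gamma)$. Tuples of the first kind involve only $\rho$ and the signs with one index $e$, whose law does not depend on $\alpha$ or $\gamma$. Tuples of the second kind give two fair signs with correlation $f_k=0$. So $\F_{\alpha,\gamma}$ has state $\omega$, and its target is $(1+f_0)/2$, whereas that of $\F_{0,0}$ is $1/2$.

Conversely, take any model of $\omega$. Move the randomness of $M_j$ into $U_j$, and that of $N_1,N_2$ into $U_3$. Define $s$, $s'$ and $\rho$ to be the answers of $M_1$, $M_2$ and $M_3$. These three are independent, and $\rho$ is uniform. Put $\alpha_i:=\mathbb E\,s_{i,1}s_{i,2}$ and $\gamma_j:=\mathbb E\,s'_{j,1}s'_{j,2}$. The zeros of $\omega$ on tuples of the first kind force $N_1$ and $N_2$ to answer as above, almost surely. So their answers to $k$ have correlation $f_k(\alpha,\gamma)$. Tuples of the second kind show that this vanishes for $k\ge1$. If the system is unsolvable, then $f_0=0$ as well, and the target is $1/2$. \QED
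\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

At a noisy model, the coordinates of a causal model split into those that the data determine and those that can be varied freely. The syntax then decides whether the interventional state is identified, and how many dimensions are missing if it is not. Without noise, identifiability depends on the numbers in the data in a way that is computationally intractable.

One question between these two results remains open. We have shown that the states with a noisy model are dense and of full measure among the states of a dag. For the instrumental dag, they include the whole interior. We do not know whether every interior state of an arbitrary dag has a noisy model.

Our data consist of whole factors. When only marginals of experiments are available, even the graphical problem is open, and the do-calculus is incomplete~\cite{Kivva26}. Lemma~\ref{lem:poly} and Theorem~\ref{thm:open} turn the local form of that problem into a question about an explicit polynomial map on an open set, which may be a useful starting point. Finally, grafting uses only linearity and shared classical signs. It may therefore supply necessary conditions to match the sufficient ones known for quantum processes~\cite{FriendKissinger}.

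\end{document}
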